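\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{\bf Comment on speed limits for classical stochastic processes:\\ Beyond the mean activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The speed limit of [Phys. Rev. Lett. {\bf 121}, 070601 (2018)] and its later refinements combine the entropy production with a mean activity and, at best, the $L^1$-Wasserstein distance. This comment gives a family of bounds that pairs the $r$th moment of the activity with the Wasserstein distance of order $2r/(r+1)$. The case $r=1$ returns known bounds, and the other members can exceed them by an arbitrarily large factor. In addition, the minimal entropy production under any convex upper constraint on the escape rates is identified with a static transport cost. This holds on every network and arbitrarily far from equilibrium, up to a shift of the end distributions by about the square root of the transport distance.
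\end{abstract}

\maketitle

Shiraishi, Funo and Saito \cite{SFS} bounded the time that a Markov jump process needs to change its distribution, and Zhang \cite{Zhang} sharpened their bound by modifying the activity. The inequality has since been given a nonlinear form \cite{Lee,Vo}, and extended to the $L^1$-Wasserstein distance \cite{Dechant,VuSaito,Shiraishi} and to a large class of activities \cite{Nagayama}. The bounds of \cite{Dechant,VuSaito,Nagayama} are attained, so they cannot be improved with the same data. However, they all average the activity over the ensemble, which lets a few trajectories draw on the jumps made by all the others. Here I remove this averaging. I first derive a stronger explicit inequality. I then find the optimal speed limit, to leading order in the transport distance, under any convex upper constraint on the escape rates.

Consider the master equation
\begin{equation}\label{master}
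\dot p_i=\sum_{j(\ne i)}(f_{ij}-f_{ji}),\qquad f_{ji}:=W_{ji}(t)p_i(t),
\end{equation}
on a finite connected graph. The rates $W_{ji}(t)\ge0$ are bounded and vanish unless $i$ and $j$ are neighbors. Detailed balance is not assumed. Put
\begin{equation}\label{Fz}
F_{ij}:=\Big|\ln\frac{f_{ij}}{f_{ji}}\Big|,\quad
z_{ij}:=\tanh\frac{F_{ij}}2=\frac{|f_{ij}-f_{ji}|}{f_{ij}+f_{ji}},
\end{equation}
and omit edges without flux from all sums. The entropy production $\Sigma=\int_0^\tau dt\sum_{i<j}|f_{ij}-f_{ji}|F_{ij}$ is assumed finite, and $\langle\cdot\rangle_\tau$ denotes the time average over $[0,\tau]$. With $d$ the graph distance and $\|Z\|_q=(\E|Z|^q)^{1/q}$, the Wasserstein distance of order $q$ is
\begin{equation}
\cW_q(\bp,\bp'):=\min_{X\sim\bp,\ Y\sim\bp'}\|d(X,Y)\|_q .
\end{equation}
Without arguments it refers to $\bp(0)$ and $\bp(\tau)$. It satisfies $\cW_q\ge\cW_1\ge L/2$, where $L=\sum_i|p_i(0)-p_i(\tau)|$.

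The result of \cite{Zhang} is
\begin{equation}\label{zhang}
\hat\tau_I:=\frac{2L^2}{\Sigma\langle B\rangle_\tau}\le\tau,\quad
B:=2\sum_{i<j}\big(\sqrt{f_{ij}}+\sqrt{f_{ji}}\big)^2 .
\end{equation}
Its most general known refinement is that of \cite{Nagayama}. For a homogeneous symmetric mean $m$, let $\mu=\sum_{i<j}m(f_{ij},f_{ji})$ and $\Psi(F)=(e^F-1)/m(e^F,1)$. If $\Psi$ is increasing and $x\Psi^{-1}(x)$ is convex, then
\begin{equation}\label{known}
\tau_m:=\frac{\cW_1}{\langle\mu\rangle_\tau\,\Psi(\Sigma/\cW_1)}\le\tau .
\end{equation}
The arithmetic mean gives the bound of \cite{Dechant}, and the logarithmic mean that of \cite{VuSaito}.

To state the new inequality, fix $0\le\alpha\le1$ and define the activity of state $i$ by
\begin{equation}\label{kappa}
\kappa_i:=\sum_{j(\ne i)}W_{ji}\chi_{ij},\qquad
\chi_{ij}:=\frac{\alpha z_{ij}}{\tanh(\alpha F_{ij}/2)} .
\end{equation}
The cases $\alpha=0$ and $F_{ij}=0$ are understood as limits. By concavity of $\tanh$, $\kappa_i$ is at most the escape rate $k_i:=\sum_{j(\ne i)}W_{ji}$, with equality for $\alpha=1$. For $1\le r\le\infty$ let
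\begin{equation}
A_{r,\alpha}(t):=\Big(\sum_ip_i\kappa_i^{\,r}\Big)^{1/r},\qquad q:=\frac{2r}{r+1}.
\end{equation}
For $r=\infty$ this means the largest $\kappa_i$ among occupied states, and $q=2$. Finally, set $\Lambda_1:=\cW_1$ and, for $q>1$,
\begin{equation}\label{Lambda}
\Lambda_q:=\tfrac13\big(\sqrt{1+3\cW_q}-1\big)^2\ge\cW_q-\sqrt{4\cW_q/3}.
\end{equation}
Then, for every process and all $r$ and $\alpha$,
\begin{equation}\label{main}
\tau\ge\tau_{r,\alpha}:=\frac{\alpha\Lambda_q}{\langle A_{r,\alpha}\rangle_\tau}\coth\frac{\alpha\Sigma}{2\Lambda_q}
\ge\frac{2\Lambda_q^2}{\Sigma\langle A_{r,\alpha}\rangle_\tau}.
\end{equation}

For $r=1$, the quantity $A_{1,1}$ is the usual activity $A$, $A_{1,1/2}$ equals $B/4$, and $A_{1,0}$ is twice the mobility of \cite{VuSaito}. Thus $\tau_{1,1}$ and $\tau_{1,0}$ are the bounds of \cite{Dechant} and \cite{VuSaito}, and $\tau_{1,1/2}\ge\hat\tau_I$. To my knowledge the bounds with $r>1$ are new. The member $\tau_{\infty,1}$ needs only $\Sigma$, the end distributions and the largest escape rate.

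The derivation of (\ref{main}) has three steps. The first distributes the dissipation over trajectories. Define
\begin{equation}\label{g}
g(u,\kappa):=\frac{2u}{\alpha}\artanh\frac{\alpha u}{\kappa}
=\sum_{n\ge1}\frac{2\alpha^{2n-2}}{2n-1}\,\frac{u^{2n}}{\kappa^{2n-1}},
\end{equation}
with $g(0,\kappa)=0$, and $g=\infty$ where the series diverges. This function increases with $u$ and decreases with $\kappa$. Each term is jointly convex and homogeneous of degree one, so $g$ is subadditive under sums and integrals. Since $g(z_{ij},\chi_{ij})=z_{ij}F_{ij}$,
\begin{equation}\label{local}
\dot\Sigma=\sum_ip_i\sum_{j(\ne i)}W_{ji}\,g(z_{ij},\chi_{ij})\ge\sum_ip_i\,g(v_i,\kappa_i),
\end{equation}
where $v_i:=\sum_{j(\ne i)}W_{ji}z_{ij}$.

Let $J_{ji}:=\max(f_{ji}-f_{ij},0)$. Let $X_t$ be the auxiliary Markov process that starts from $\bp(0)$ and jumps from $i$ to $j$ at rate $J_{ji}/p_i\le W_{ji}$, taken as zero if $p_i=0$. This choice of rates is due to Bell \cite{Bell}. Because $J_{ij}-J_{ji}=f_{ij}-f_{ji}$, the distribution $\bp(t)$ solves the master equation of $X_t$, and so $X_t\sim\bp(t)$. Let $N$ be the number of jumps of $X_t$ in $[0,\tau]$, and put
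\begin{equation}
V:=\int_0^\tau dt\,v_{X_t}(t),\qquad U:=\int_0^\tau dt\,\kappa_{X_t}(t).
\end{equation}
Integrating (\ref{local}) and using subadditivity along each trajectory gives
\begin{equation}\label{path}
\Sigma\ge\E\,g(V,U).
\end{equation}

The second step shows that $V$ is close to $N$:
\begin{equation}\label{noise}
\E N=\E V=\ell,\qquad \E(N-V)^2\le\tfrac43\ell ,
\end{equation}
where $\ell:=\int_0^\tau dt\sum_{i<j}|f_{ij}-f_{ji}|$. I use a decomposition into forward and backward martingales, an idea of Lyons and Zheng \cite{LZ}. Split each jump along an edge $ij$ into two weights, $(1+z_{ij})/2$ and $(1-z_{ij})/2$. Call their totals $N_+$ and $N_-$, so that $N=N_++N_-$.

Forward in time, $N_+$ grows in state $i$ at the mean rate
\begin{equation}
v_i^+=\sum_j\frac{1+z_{ij}}2\,\frac{J_{ji}}{p_i}=\sum_{j:\,f_{ji}>f_{ij}}W_{ji}z_{ij}.
\end{equation}
Read backward in time, $X_t$ is again a Markov process, and it leaves $i$ for $j$ at rate $J_{ij}/p_i$. In that direction $N_-$ grows in state $i$ at the mean rate
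\begin{equation}
v_i^-=\sum_j\frac{1-z_{ij}}2\,\frac{J_{ij}}{p_i}=\sum_{j:\,f_{ji}<f_{ij}}W_{ji}z_{ij}.
\end{equation}
Both identities hold because the two fluxes on an edge are $(f_{ij}+f_{ji})(1\pm z_{ij})/2$. Hence $v_i^++v_i^-=v_i$, and
\begin{equation}
N-V=M_++M_-,\quad M_\pm:=N_\pm-\int_0^\tau dt\,v^\pm_{X_t}.
\end{equation}
Each $M_\pm$ is the final value of a compensated jump martingale in its own time direction. It therefore has mean zero and variance
\begin{equation}
\E M_\pm^2=\int_0^\tau dt\sum_{i,j}J_{ji}\frac{(1\pm z_{ij})^2}{4}.
\end{equation}
The inequality $(x+y)^2\le\frac43x^2+4y^2$ now gives
\begin{equation}
\E(N-V)^2\le\frac43\int_0^\tau dt\sum_{i,j}J_{ji}(1-z_{ij}+z_{ij}^2).
\end{equation}
Since $0\le z_{ij}\le1$ and $\E N=\int_0^\tau dt\sum_{i,j}J_{ji}=\ell$, this proves (\ref{noise}).

The third step eliminates the auxiliary process. The pair $(X_0,X_\tau)$ couples $\bp(0)$ and $\bp(\tau)$, and $d(X_0,X_\tau)\le N$. For $q=1$ this gives $\cW_1\le\E V$. For $1<q\le2$, Eq.~(\ref{noise}) and $\ell\le\|V\|_q$ give
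\begin{equation}
\cW_q\le\|V\|_q+\|N-V\|_2\le\|V\|_q+\sqrt{4\|V\|_q/3}.
\end{equation}
In both cases $\|V\|_q\ge\Lambda_q$. Minkowski's inequality gives $\|U\|_r\le\tau\langle A_{r,\alpha}\rangle_\tau$.

For each $n\ge1$, write $V=(V^{2n}/U^{2n-1})^{1/2n}\,U^{1-1/2n}$. H\"older's inequality yields
\begin{equation}\label{holder}
\|V\|_{q_n}^{2n}\le\E\big[V^{2n}/U^{2n-1}\big]\,\|U\|_r^{2n-1},
\end{equation}
where
\begin{equation}
\frac1{q_n}=\frac1{2n}+\Big(1-\frac1{2n}\Big)\frac1r\le\frac12+\frac1{2r}=\frac1q .
\end{equation}
So $q_n$ may be replaced by $q$ in (\ref{holder}). Summing the series (\ref{g}) in (\ref{path}), we obtain
\begin{equation}
\Sigma\ge g(\|V\|_q,\|U\|_r)\ge g\big(\Lambda_q,\tau\langle A_{r,\alpha}\rangle_\tau\big).
\end{equation}
Solving for $\tau$ and using $\coth x\ge1/x$ proves (\ref{main}).

The first two steps also cover every mean $m$ in (\ref{known}), with $\chi_{ij}=2z_{ij}/\Psi(F_{ij})$ and $g(u,\kappa)=u\Psi^{-1}(2u/\kappa)$. Then $\E U=2\tau\langle\mu\rangle_\tau$, and (\ref{known}) is what remains of (\ref{path}) when $V$ and $U$ are replaced by their means.

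I now turn to the optimal speed limit, and take $\alpha=1$, so that $\kappa_i=k_i$. Let $\Omega:[0,\infty)\to[0,\infty]$ be convex and nondecreasing, and consider the processes that obey
\begin{equation}\label{constraint}
\Big\langle\sum_ip_i\,\Omega(k_i)\Big\rangle_\tau\le\omega .
\end{equation}
Several such constraints may be imposed together. Call a random triple $(X,Y,\gamma)$ a plan from $\bp$ to $\bp'$ if $X\sim\bp$, $Y\sim\bp'$, and $\gamma\ge0$ is an integrable rate with $\E\,\Omega(\gamma)\le\omega$. With $d=d(X,Y)$, define
\begin{equation}\label{static}
\Sigma_*(\bp,\bp'):=\inf_{\rm plans}\E\Big[2d\,\artanh\frac{d}{\gamma\tau}\Big].
\end{equation}
The following two statements hold.

(i) Every process obeying (\ref{constraint}) satisfies
\begin{equation}\label{lower}
\Sigma\ge\Sigma_*(\bp(0),\bp')
\end{equation}
for some $\bp'$ with $\cW_2(\bp',\bp(\tau))\le\sqrt{1+4\ell/3}$. Here $\ell\le\tau\langle A\rangle_\tau$ and $\ell^2\le\Sigma\tau\langle A\rangle_\tau/2$.

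(ii) For every plan from $\bp$ to $\bp'$ of finite cost, there is a process obeying (\ref{constraint}) whose entropy production is at most that cost, and for which
\begin{equation}\label{ends}
\cW_2(\bp(0),\bp)\le2\sqrt{\E d},\quad \cW_2(\bp(\tau),\bp')\le3\sqrt{\E d}.
\end{equation}

Thus, when $\ell$ and the distances are of order $R\gg1$, $\Sigma_*$ is the minimal entropy production up to a shift of the end distributions of order $\sqrt R$. The constants do not depend on the graph, on $\Omega$, or on the distance from equilibrium. A linear $\Omega$ gives back the cost of \cite{Dechant}. The constraint $k_i\le K$ corresponds to $\Omega=0$ on $[0,K]$ and $\Omega=\infty$ beyond. In that case (\ref{static}) is an ordinary Kantorovich problem with the convex cost $2d\,\artanh(d/K\tau)$. Some shift is unavoidable there, since $p_i(\tau)\ge e^{-K\tau}p_i(0)$ forbids emptying a state even when $\Sigma_*$ is finite.

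To prove (i), take $X=X_0$ and $\gamma=U/\tau$. Let $Y$ be the state at distance $\min\{d(X_0,X_\tau),\lfloor V\rfloor\}$ from $X_0$ on a shortest path to $X_\tau$, and let $\bp'$ be its distribution. Jensen's inequality in time gives $\E\,\Omega(\gamma)\le\omega$, so this is a plan. Since $d(X,Y)\le V$, its cost is at most $\Sigma$ by (\ref{path}). Moreover $d(Y,X_\tau)\le|N-V+1|$, whose mean square is at most $1+4\ell/3$ by (\ref{noise}). The two bounds on $\ell$ follow from $V\le U$ and from $\Sigma\ge g(\E V,\E U)\ge2\ell^2/\E U$, with $\E U=\tau\langle A\rangle_\tau$.

To prove (ii), replace $\gamma$ by its conditional mean given $(X,Y)$. By convexity this raises neither the cost nor $\E\,\Omega(\gamma)$. Pairs with $d=0$ stay at rest. For a pair with $d\ge1$, finite cost means $\gamma>d/\tau$. Label a shortest path between the two states by $n=0,\dots,d$, and set
\begin{equation}
h(x):=\frac{e^{-|x|/\sqrt d}}{2\sqrt d},\quad \eta:=e^{-1/\sqrt d},\quad u:=\frac{\eta d}{\tau}.
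\end{equation}
Let $\zeta$ have density $h$. Let $p_n(t)$ be the probability that $n$ is the point of $\{0,\dots,d\}$ nearest to $ut+\zeta$. For $0\le n<d$ choose the fluxes
\begin{equation}\label{wave}
\begin{aligned}
f_{n+1,n}&=\tfrac\eta2(\gamma+d/\tau)\,h(n+\tfrac12-ut),\\
f_{n,n+1}&=\tfrac\eta2(\gamma-d/\tau)\,h(n+\tfrac12-ut).
\end{aligned}
\end{equation}
Their difference $u\,h(n+\frac12-ut)$ is the rate at which probability crosses the point $n+\frac12$, so (\ref{master}) holds. This traveling wave has three properties.

First, $h$ changes by at most a factor $1/\eta$ over a unit interval. Hence $p_n\ge\eta\,h(n\pm\frac12-ut)$, and every escape rate is at most $\gamma$.

Second, every edge has affinity $2\artanh(d/\gamma\tau)$. The entropy production is this affinity times the increase of the mean position, which is at most $d$.

Third, $\|\zeta\|_2=\sqrt{2d}$ and $0\le d-u\tau\le\sqrt d$. The root-mean-square distance from site $0$ at $t=0$ is therefore at most $\sqrt{2d}+\frac12\le2\sqrt d$. That from site $d$ at $t=\tau$ is at most $3\sqrt d$.

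Now add the probabilities and the fluxes of all pairs, weighted by the distribution of $(X,Y)$, and put $W_{ji}=f_{ji}/p_i$. The sum solves (\ref{master}) and satisfies (\ref{ends}). Its entropy production is at most the weighted sum of those of the waves, because $(a-b)\ln(a/b)$ is convex and homogeneous. Each $k_i$ is an average of the escape rates of the pairs present at $i$. Jensen's inequality then gives
\begin{equation}\label{each}
\sum_ip_i\,\Omega(k_i)\le\E\,\Omega(\gamma)
\end{equation}
at every time. This proves (ii).

The same construction shows that each bound in (\ref{main}) is asymptotically attained. Take any $\bp,\bp'$ on any graph, let $R=\cW_q(\bp,\bp')$, and use an optimal coupling with $\gamma=c\,d^{2-q}/\tau$. As $c\to\infty$, the cost is $(2R^q/c)(1+o(1))$. Since $(2-q)r=q$, Eq.~(\ref{each}) gives $A_{r,\alpha}\le A_{r,1}\le cR^{2-q}/\tau$. Hence
\begin{equation}
\Sigma\,\tau\langle A_{r,\alpha}\rangle_\tau\le2R^2(1+o(1)).
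\end{equation}
The end distributions lie within $3\sqrt R$ of $\bp$ and $\bp'$, and (\ref{ends}) and (\ref{Lambda}) give $\Lambda_q\ge R-6.2\sqrt R$. For large $c$, therefore,
\begin{equation}\label{sharp}
(1-13/\sqrt R)\,\tau\le\tau_{r,\alpha}\le\tau .
\end{equation}
So the prefactor in (\ref{main}) is optimal for every $r$. The order $q$ is optimal too. If a fraction $\epsilon<1$ is moved from a single site over a long distance, replacing $q$ by $q'>q$ multiplies $\Lambda_q$ asymptotically by $\epsilon^{1/q'-1/q}>1$, which would violate (\ref{main}) for this process.

As an example, take a ring of $4n$ sites with constant hopping rates $K(1\pm\beta)/2$, where $0<\beta<1$ and $K\tau=n$. Add two idle states that exchange with rate $K$ in both directions. They are attached to site $0$ by an edge whose rates vanish (or are sufficiently small). Initially a fraction $\epsilon$ sits at site $0$, and the rest is shared equally by the idle states. All escape rates equal $K$. The displacement on the ring has mean $\beta n$ and variance $n$, and the Shannon entropy changes by at most $\ln4n$. Hence
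\begin{equation}
\begin{aligned}
\cW_q&=\epsilon^{1/q}\beta n+O(\sqrt n),\\
\Sigma&=2\epsilon\beta n\artanh\beta+O(\ln n).
\end{aligned}
\end{equation}
Since $L\le2\epsilon$, the bound (\ref{zhang}) gives only $\hat\tau_I/\tau=O(n^{-2})$. For every mean $m$ we have $\Psi(F)\ge1-e^{-F}$, and the idle states alone give $\mu\ge(1-\epsilon)K/2$. As $n\to\infty$, therefore,
\begin{equation}
\begin{aligned}
\limsup\,\sup_m\frac{\tau_m}{\tau}&\le\frac{(1+\beta)\epsilon}{1-\epsilon},\\
\lim\frac{\tau_{\infty,1}}{\tau}&=\sqrt\epsilon\,\beta\coth\big(\sqrt\epsilon\artanh\beta\big)\ge\frac{\beta}{\artanh\beta}.
\end{aligned}
\end{equation}
For $\beta=1/2$ and $\epsilon=0.01$, every bound (\ref{known}) stays below $0.016\,\tau$ in this limit, while $\tau_{\infty,1}$ exceeds $0.91\,\tau$. The ratio diverges as $\epsilon\to0$. The bound (\ref{lower}) with $k_i\le K$ is asymptotically exact for all $\beta$ and $\epsilon$, because any admissible $\bp'$ has mass $\epsilon-o(1)$ at distance $(\beta-o(1))n$ from the support of $\bp(0)$.

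The family (\ref{main}) also connects the speed limits for jumps and for diffusion. On a chain of spacing $\delta\to0$ with escape rates $(2+o(1))D/\delta^2$, the length $\delta\Lambda_2$ tends to the continuum $L^2$-Wasserstein distance $\cW_2^{\rm c}$. The case $r=\infty$ then becomes the Langevin bound $\Sigma\ge(\cW_2^{\rm c})^2/D\tau$ of \cite{Aurell}. Shiraishi \cite{Shiraishi} showed that the $L^1$ bound does not have this limit. Related continuum limits of transport metrics for reversible chains on Euclidean meshes were studied in \cite{GM,GKM}.

The gain requires transport over more than one edge. On a complete graph $\Lambda_q\le\frac34\cW_q^2\le\cW_1$ for $q>1$, so $r=1$ is the best choice, and (\ref{main}) adds nothing to (\ref{known}). This includes the two-state example of \cite{SFS,Zhang}. That case also shows why $\Lambda_q$ cannot be replaced by $\cW_q$ when $q>1$: for a small change near equilibrium, $\Sigma=O(L^2)$ while $\cW_q^2=(L/2)^{2/q}$. Bounds that use an excess entropy production \cite{Kolchinsky}, or the kinetic coefficients of each individual edge \cite{Yoshimura,DM}, rest on different data and are not compared here.

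\end{document}
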